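\documentclass[10pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\soc}{soc}

\newtheorem*{introthmA}{Theorem A}
\newtheorem*{introthmB}{Theorem B}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsubsection}

\begin{document}

\title{Ideal growth of free algebras and the enumeration of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free associative algebras, ideal growth, finite rings}
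\subjclass[2020]{16P10, 16S10}

\begin{abstract}
We count the two-sided ideals of finite index in the free associative algebra on $d$ generators over a finite field or over $\mathbb Z_p$. For each fixed sufficiently large $d$, there are $q^{(c_d+o(1))n^2}$ ideals of index $q^n$, where $c_d=(d-1)^2/4d$. As an application, we find for these $d$ the logarithmic asymptotics of the number of $d$-generated finite rings, and we exhibit a large ideal of a very simple form in almost all of those of prime power order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Free algebras and their ideals of finite index}
The enumeration of finite algebraic structures takes two rather different forms, according to whether the number of generators is bounded. Without such a bound, there are $p^{(2/27+o(1))n^3}$ groups of order $p^n$, by Higman \cite{Hig} and Sims \cite{Sims}. There are $p^{(4/27+o(1))n^3}$ rings of that order; see Kruse--Price \cite{KP} and Blackburn--McLean \cite{BM}. Structures with about $2n/3$ generators already account for these exponents.

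With a fixed number $d\geq 2$ of generators, the question is essentially to count normal subgroups of a free group, or two-sided ideals of a free algebra. For groups, Mann \cite{Mann} and Lubotzky \cite{Lub} determined the order of magnitude of the exponent. Jaikin-Zapirain \cite{JZ} placed the number of $d$-generated groups of order $p^n$ between $p^{((d-1)/4+o(1))n^2}$ and $p^{((d-1)/2+o(1))n^2}$. Ideal growth in commutative rings was studied by Segal \cite{Seg}. For the free associative algebra over $\mathbb F_q$, the \emph{one-sided} ideals were counted by Reineke \cite{Rei} and Petrogradsky \cite{Pet}: there are $q^{(d-1)n^2+O(n)}$ of codimension $n$. This bounds the number of two-sided ideals, but we know of no earlier determination of their leading exponent for any $d\geq2$. That is the problem we address.

Let $\CO$ be a complete discrete valuation ring with uniformizer $\pi$ and finite residue field $k$ of order $q$. Put
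$$\fA=\CO\langle x_1,\dots,x_d\rangle,\qquad \fA_k=\fA/\pi\fA,\qquad c_d=\frac{(d-1)^2}{4d}.$$
Let $a_n(\fA)$ and $a_n(\fA_k)$ be the numbers of two-sided ideals of index $q^n$ in these algebras. Rings are associative and unital, and the constants implied by $O(\cdot)$ depend on $d$ alone.

\begin{introthmA}[See Proposition \ref{prop:lower} and Theorem \ref{thm:main}]
Let $d\geq 2^{21}$. For all $n\geq 2$ we have
$$c_dn^2-O\big(n^2/\sqrt{\log n}\big)\ \leq\ \log_q a_n(\fA_k)\ \leq\ \log_q a_n(\fA)\ \leq\ c_dn^2+O(n^{3/2}).$$
\end{introthmA}

The lower bound is proved for every $d\geq 2$. The upper bound is not: we leave it open for $2\leq d<2^{21}$. The threshold has not been optimized, but our method does need $d$ to be large.

\subsection{Application to finite rings}
Call an ideal $J$ of a finite $\CO$-algebra $A$ \emph{scalar} if $\pi J=0$ and both left and right multiplication by each element of $A$ act on $J$ as scalars. Every $k$-subspace of such an ideal is again an ideal.

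\begin{introthmB}[See Corollaries \ref{cor:rings} and \ref{cor:typical}]
Fix $d\geq 2^{21}$.
\begin{enumerate}
\item The number of isomorphism classes of $d$-generated rings of order at most $X$ is $X^{(c_d+o(1))\log_2X}$.
\item Fix a prime $p$ and $\epsilon>0$. As $n\to\infty$, almost all $d$-generated rings of order $p^n$ have a scalar ideal of dimension at least $\big(\frac{d-1}{2d}-\epsilon\big)n$.
\end{enumerate}
\end{introthmB}

Since $c_d<(d-1)/4$, for these $d$ there are far fewer $d$-generated rings than $d$-generated groups of order $p^n$. With no bound on the number of generators, the comparison goes the other way.

\subsection{The proof of Theorem A}
By duality, an ideal of index $q^n$ corresponds to a module $F$ of length $n$, consisting of functions on words, which is stable under deleting a first or a last letter. We call such modules \emph{closed}. For a closed $F_0$ of length $m$ over $k$, the functions all of whose deletions lie in $F_0$ form a space of dimension at most $dm+1$, and every intermediate subspace is closed. This Grassmannian construction is the one used by Higman \cite{Hig} and Iarrobino \cite{Iar}. With a suitable $F_0$ it gives the exponent $(n-m)(dm-n)$, whose maximum is $c_dn^2$.

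For the upper bound, one could build $F$ one composition factor at a time. At height $x$ there are at most about $q^{dx}$ choices, which leads to an exponent of about $dn^2/2$. We improve on this in two stages.
\begin{enumerate}
\item We attach to $F$ a number $\mu$ and a closed submodule $F^0$ of length at least $\mu$. There are few possibilities for $F^0$, and a factor on which both actions are by scalars has at most about $q^{d\mu}$ choices, whatever its height.
\item We show that the remaining factors can be added at a smaller average cost, unless all of them are added at once as a point of a Grassmannian.
\end{enumerate}
For (1), we regard the deletions of a last letter as a representation of the Kronecker quiver with $d$ arrows and take one term of its Harder--Narasimhan filtration (cf.~\cite{King}). The deletions of a first letter are endomorphisms of this representation, and so respect the filtration. This gives the exponent $(d/4+O(1))n^2$. For (2), we use the commutation of left and right deletions to recover several new elements from a few others. The idea that a small set of generators determines most products goes back to Sims \cite{Sims}.

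\subsection{Outline of the paper}
Section \ref{sec:closed} sets up the duality and proves the lower bound. In \S\ref{sec:cores} we develop the tools for (1). The upper bound occupies \S\ref{sec:count}, where (1) is carried out in \S\ref{subsec:base} and \S\ref{subsec:simple}, and (2) in \S\ref{subsec:econ}. Theorem B is deduced in \S\ref{sec:rings}. The proofs use none of the enumeration results quoted above.

\section{Closed modules}\label{sec:closed}

\subsection{Duality}
\subsubsection{}\label{sss:duality}
We write $|U|$ for the length of an $\CO$-module $U$. Let $K$ be the fraction field of $\CO$. Let $\CS_\infty=\Hom_\CO(\fA,K/\CO)$, which is the module of all $K/\CO$-valued functions on the words in $x_1,\dots,x_d$. Define
$$(\lambda^0_if)(u)=f(x_iu),\qquad(\rho^0_if)(u)=f(ux_i).$$
Each $\lambda^0_i$ commutes with each $\rho^0_h$. A submodule of $\CS_\infty$ of finite length is \emph{left closed} if it is stable under all $\lambda_i^0$, and \emph{closed} if it is also stable under all $\rho^0_i$. By duality for modules of finite length,
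$$I\longmapsto \Hom_\CO(\fA/I,K/\CO)$$
is a bijection from the two-sided ideals of index $q^n$ to the closed modules of length $n$.

An $\CO$-module with operators $\lambda_i^0$ (resp.~$\rho_i^0$) will be called a \emph{$\lambda$-module} (resp.~a \emph{$\rho$-module}). One with two such commuting families is a \emph{bimodule}. A bimodule is \emph{scalar} if it is killed by $\pi$ and all $2d$ operators act by scalars. Scalar quotients of a closed module correspond to scalar ideals of $\fA/I$ of the same length.

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:grass}
A module of length $a+b$ has at most $4q^{ab}$ submodules of length $a$.
\end{lemma}
\begin{proof}
Let $N(a,b)$ be the largest possible number, and suppose $a,b>0$. Fix a simple submodule $Z$. At most $N(a-1,b)$ of the submodules contain $Z$. Each of the others maps isomorphically onto its image modulo $Z$, and a given image $U$ has at most $\#\Hom(U,Z)\leq q^a$ such lifts. Hence $N(a,b)\leq N(a-1,b)+q^aN(a,b-1)$. So $N(a,b)$ is at most the Gaussian binomial coefficient, which is at most $q^{ab}\prod_{i\geq1}(1-2^{-i})^{-1}<4q^{ab}$.
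\end{proof}

\begin{lemma}\label{lem:gens}
Let $U$ be left closed. There are at most $q^{(d+2)gn}$ left closed modules $U'\supset U$ such that $|U'|\leq n$ and $U'/U$ is generated by $g$ elements over $\CO$.
\end{lemma}
\begin{proof}
Choose generators $f_1,\dots,f_g$ of $U'$ modulo $U$. Let $e_h$ be the increase in length on adjoining $f_h$ to $U+\CO f_1+\dots+\CO f_{h-1}$. The sequence $(e_h)$ has at most $(n+1)^g\leq q^{gn}$ values. Each element of $U'$ has an expression $u+\sum_h a_hf_h$, with $u\in U$ and $a_h$ in a fixed set of representatives modulo $\pi^{e_h}$. There are at most $q^n$ such expressions.

Record the expressions for the $dg$ elements $\lambda^0_if_h$. Record also the values of the $f_h$ on the empty word, which are killed by $\pi^n$. These data determine all values of the $f_h$, by induction on the length of the word.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
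For $d\geq2$ and $n\geq2$ we have $\log_qa_n(\fA_k)\geq c_dn^2-O(n^2/\sqrt{\log n})$.
\end{proposition}
\begin{proof}
As $a_n(\fA_k)\geq1$, we may assume $n$ is large. Identify $\pi^{-1}\CO/\CO$ with $k$, and each word with its indicator function. Then $\lambda_i^0$ deletes the first letter of a word beginning with $x_i$ and kills all other words. The operator $\rho_i^0$ does the same at the other end.

Put $m=\lceil\frac{d+1}{2d}n\rceil$, and let $r$ be maximal with $1+d+\dots+d^{r-1}\leq m$. Form a set $\CN$ of $m$ words by taking all words of length less than $r$, and then words of length $r$ in increasing order of the number of occurrences of $x_1$. For some $h$, every word of length $r$ with fewer than $h$ occurrences lies in $\CN$, and no word of that length with more than $h$ does.

Let $\CN^+\supset\CN$ consist of the empty word and the nonempty words for which deleting either the first or the last letter gives a word of $\CN$. If $u\in\CN$, then $ux_i\in\CN^+$ for all $i$, except possibly when $u$ has length $r$ and contains $x_1$ exactly $h-1$ or $h$ times. By the usual bound for the largest term of a binomial distribution, there are $O(d^r/\sqrt r)=O(n/\sqrt{\log n})$ exceptions. Thus $\#\CN^+\geq dm-O(n/\sqrt{\log n})$.

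Every subspace between the spans of $\CN$ and $\CN^+$ is closed. Counting those of dimension $n$ gives
$$\log_qa_n(\fA_k)\geq(n-m)(\#\CN^+-n)\geq c_dn^2-O\big(n^2/\sqrt{\log n}\big).\qedhere$$
\end{proof}

\section{Cores}\label{sec:cores}

\subsection{The operations $L$ and $R$}
\subsubsection{}\label{sss:LR}
Fix $j\geq1$. Let $\CS$ be the submodule of $\CS_\infty$ killed by $\pi^j$. We view its elements as functions with values in $\Lambda=\CO/\pi^j$. Fix also $\alpha,\beta\in\CO^d$, and put
$$\lambda_i=\lambda_i^0-\alpha_i,\qquad\rho_i=\rho_i^0-\beta_i.$$
These shifts do not affect the notions of closed and left closed module. A function $f\in\CS$ is uniquely specified by $\lambda_1f,\dots,\lambda_df$ and its value on the empty word, all of which may be prescribed arbitrarily. So $\lambda=(\lambda_i)_i\colon\CS\to\CS^d$ is surjective with kernel of length $j$. The same holds for $\rho=(\rho_i)_i$.

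For a submodule $U\subset\CS$ of finite length, define
$$LU=\{f\mid\lambda_if\in U\text{ for all }i\},\qquad RU=\{f\mid\rho_if\in U\text{ for all }i\}.$$
We use the metric $\dist(U,U')=|U+U'|-|U\cap U'|$ on such submodules. Then
\begin{equation}\label{eq:LR}
\begin{gathered}
|LU|=|RU|=d|U|+j,\qquad LRU=RLU,\\
\dist(LU,LU')=\dist(RU,RU')=d\,\dist(U,U').
\end{gathered}
\end{equation}
We also define $RU$ for $U\subset\CS^e$, letting $\rho_i$ act on each coordinate. In this case $|RU|=d|U|+ej$.

\subsection{The core of a module}
\subsubsection{}\label{sss:core}
Fix a real number $0<\theta<d$. For submodules $F,U\subset\CS^e$ of finite length, put
$$g_F(U)=|F\cap RU|-\theta|U|.$$
Since $R(U\cap U')=RU\cap RU'$ and $R(U+U')\supset RU+RU'$, we have
\begin{equation}\label{eq:supermod}
g_F(U)+g_F(U')\leq g_F(U\cap U')+g_F(U+U').
\end{equation}
Moreover $g_F(0)\geq0$, and $g_F(U)\geq0$ forces $|U|\leq|F|/\theta$. Hence $g_F$ attains a maximum $\Phi(F)$. By \eqref{eq:supermod} there is a largest submodule at which it does so. We call this submodule the \emph{core} of $F$ and denote it by $C(F)$. It satisfies $|C(F)|\leq|F|/\theta$.

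The next lemma is the familiar functoriality of Harder--Narasimhan filtrations.

\begin{lemma}\label{lem:funct}
Let $\phi\colon\CS^e\to\CS^{e'}$ be an $\CO$-linear map commuting with the $\rho_i$. If $\phi F\subset F'$, then $\phi\, C(F)\subset C(F')$. In particular $C(F^d)=C(F)^d$, and the core of a left closed module is left closed.
\end{lemma}
\begin{proof}
Write $C,C'$ for the two cores, and put $C_0=C\cap\phi^{-1}C'$. The map $\phi$ induces an isomorphism $C/C_0\cong(C'+\phi C)/C'$ and an injection
$$(F\cap RC)/(F\cap RC_0)\hookrightarrow\big(F'\cap R(C'+\phi C)\big)/(F'\cap RC').$$
Therefore $g_{F'}(C'+\phi C)-g_{F'}(C')\geq g_F(C)-g_F(C_0)\geq0$, and so $\phi C\subset C'$. For the last two assertions, take for $\phi$ the coordinate inclusions and projections, and the operators $\lambda_i$, respectively.
\end{proof}

For $F\subset\CS$ of finite length with core $C$, we set
\begin{equation}\label{eq:mu}
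\mu(F)=\min\Big\{\frac{d}{d-\theta}\,\Phi(F),\ |F\cap LC|\Big\}.
\end{equation}
Thus $0\leq\mu(F)\leq|F|$.

\begin{proposition}\label{prop:ambient}
For every submodule $F_1\subset F$ we have
\begin{align}
|LF_1\cap RF_1|&\leq d\,\Phi(F)+\theta|F_1|+j,\label{eq:amb1}\\
|LF_1\cap RF_1|&\leq(d-\theta)\mu(F)+\theta|F_1|+(d+1)j.\label{eq:amb2}
\end{align}
\end{proposition}
\begin{proof}
Let $U=\lambda(F_1)\subset\CS^d$. Since $\lambda$ commutes with the $\rho_i$, it maps $LF_1\cap RF_1$ into $F^d\cap RU$. Writing $g=g_{F^d}$, we get
$$|LF_1\cap RF_1|\leq g(U)+\theta|F_1|+j.$$
By Lemma \ref{lem:funct} we have $g(U)\leq g(C^d)=d\,\Phi(F)$, which proves \eqref{eq:amb1}. By \eqref{eq:supermod} and the maximality of $g(C^d)$, we also have
$$g(U)\leq g(U\cap C^d)\leq(d-\theta)|U\cap C^d|+dj.$$
Finally $U\cap C^d=\lambda(F_1\cap LC)$ has length at most $|F\cap LC|$. The two bounds for $g(U)$ give \eqref{eq:amb2}.
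\end{proof}

\subsection{Modules of small defect}
We call $\delta(C)=\dist(LC,RC)$ the \emph{defect} of a submodule $C\subset\CS$ of finite length.

\begin{proposition}\label{prop:defect}
Let $d\geq6$, $c\geq0$ and $\delta\geq dj$. There are at most $q^{8c\delta}$ left closed modules $C\subset\CS$ with $|C|\leq c$ and $\delta(C)\leq\delta$.
\end{proposition}
\begin{proof}
Fix $\delta$, and let $N(c)$ be the number in question. Then $N(c)=1$ for $c<1$. It suffices to show that $N(c)\leq q^{4c\delta}N(c/2)$ for $c\geq1$.

Given $C$, let $C'$ be its core for the parameter $\theta=d/2$. It is left closed, and $|C'|\leq2c/d\leq c/2$. With this value of $\theta$, we obtain from \eqref{eq:LR} and \eqref{eq:amb1}
\begin{align*}
\dist(C,RC')&=|C|+d|C'|+j-2|C\cap RC'|=|C|-2\Phi(C)+j,\\
\delta(C)&=2\big(d|C|+j-|LC\cap RC|\big)\geq d\big(|C|-2\Phi(C)\big).
\end{align*}
Hence $\dist(C,RC')\leq e$, where $e=2\delta/d\geq2$. Using \eqref{eq:LR} again,
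$$d\,\delta(C')=\delta(RC')\leq\delta(C)+2d\,\dist(C,RC')\leq5\delta.$$
So $C'$ is one of the modules counted by $N(c/2)$.

Given $C'$, the left closed module $C\cap RC'$ has length at most $c$ and colength at most $e$ in $RC'$. By Lemma \ref{lem:grass}, there are at most $4(e+1)q^{ce}\leq q^{4ce}$ choices for it. By Lemma \ref{lem:gens}, there are then at most $q^{(d+2)ce}$ choices for $C$. Since $(d+6)e\leq4\delta$, we are done.
\end{proof}

\section{Counting closed modules}\label{sec:count}

Throughout this section we assume $d\geq2^{21}$, and we take $\theta=100$ and $\eta=2^{-11}$.

\subsection{The main theorem and reduction to bounded exponent}

\begin{theorem}\label{thm:main}
We have $a_n(\fA)\leq q^{c_dn^2+O(n^{3/2})}$. Moreover, for each $\epsilon>0$ there is $\epsilon'>0$, depending only on $\epsilon$ and $d$, with the following property. There are at most $q^{(c_d-\epsilon')n^2+O(n^{3/2})}$ ideals $I$ of index $q^n$ for which $\fA/I$ has no scalar ideal of length at least $\big(\frac{d-1}{2d}-\epsilon\big)n$.
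\end{theorem}

We deduce this from the following statement about the module $\CS$ of \S\ref{sss:LR}.

\begin{proposition}\label{prop:main}
Let $1\leq n\leq j^2$. There are at most $q^{c_dn^2+O(jn)}$ closed modules of length $n$ in $\CS$. For each $\gamma>0$ there is $\gamma'>0$, depending only on $\gamma$ and $d$, such that at most $q^{(c_d-\gamma')n^2+O(jn)}$ of them have no scalar quotient of length at least $\big(\frac{d-1}{2d}-\gamma\big)n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
Take $j=\lceil\sqrt n\rceil$. If $F\subset\CS_\infty$ is closed of length $n$, then $F\cap\CS$ is closed, and $F/(F\cap\CS)\cong\pi^jF$ is generated by at most $n/j$ elements. By Lemma \ref{lem:gens}, the fibers of $F\mapsto F\cap\CS$ have size at most $q^{O(n^{3/2})}$. Summing over $|F\cap\CS|\leq n$ proves the first assertion.

For the second, we may assume $\epsilon<\frac{d-1}{2d}$. Put $\gamma=\epsilon/2$. The modules $F$ with $|F\cap\CS|<(1-\gamma/(2d+2))n$ are few enough. So are those for which $F\cap\CS$ is exceptional in the sense of Proposition \ref{prop:main}. For any other $F$, let $A$ be the corresponding quotient of $\fA$. Then $|\pi^jA|\leq\gamma n/(2d+2)$, and $A/\pi^jA$ has a scalar ideal of length at least $(\frac{d-1}{2d}-\gamma)|A/\pi^jA|$. Its preimage $J\subset A$ has length at least $(\frac{d-1}{2d}-\gamma)n$. For suitable $\alpha,\beta\in\CO^d$, the $2d+1$ maps
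$$a\mapsto\pi a,\qquad a\mapsto(x_i-\alpha_i)a,\qquad a\mapsto a(x_i-\beta_i)$$
send $J$ into $\pi^jA$. Their common kernel in $J$ is a scalar ideal of length at least $|J|-\gamma n$.
\end{proof}

The rest of the section proves Proposition \ref{prop:main}. Since $\log n=O(j)$, we may ignore factors of size $n^{O(n)}$ in our counts.

\subsection{The base of a closed module}\label{subsec:base}
\subsubsection{}\label{sss:type}
Let $\CO'$ be the unramified quadratic extension of $\CO$, with residue field $k'$. We write $\widetilde U=U\otimes_\CO\CO'$, and we measure lengths of $\CO'$-modules over $\CO'$. A \emph{type} is an element $\tau\in k'^{\,d}\times k'^{\,d}$, or equivalently a one-dimensional bimodule over $k'$. It is \emph{rational} if it is defined over $k$. We lift each type to a pair $(\alpha,\beta)$ over $\CO'$, using a lift over $\CO$ in the rational case. Then \S\ref{sec:cores} applies over $\CO'$, with $q^2$ in place of $q$.

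Let $F\subset\CS$ be closed of length $n$. Choose a type $\tau$ for which the number $\mu(\widetilde F)$ of \eqref{eq:mu} is largest, and call this number $\mu$. Unless stated otherwise, $\lambda_i$, $\rho_i$, $L$, $R$ and the core $C=C(\widetilde F)$ now refer to $\tau$. The \emph{base} of $F$ is the smallest closed module $F^0\subset\CS$ such that $\widetilde{F^0}$ contains $\widetilde F\cap LC$ and $\widetilde F\cap RC$. Clearly $F^0\subset F$. By \eqref{eq:mu}, the number $w=|F^0|-\mu$ is nonnegative.

\subsubsection{}\label{sss:family}
Let $A$ be the quotient of $\fA$ dual to $F$, and let $A^{\rm ss}$ be its largest semisimple quotient. By Wedderburn's theorem there are at most $(n+1)^{2n}$ isomorphism types for $A^{\rm ss}$, and each has at most $q^{dn}$ tuples of generators. So it suffices to prove Proposition \ref{prop:main} for each family $\CF$ of modules $F$ obtained by fixing
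$$\tau,\qquad\mu,\qquad w,\qquad\text{and the quotient }\fA\to A^{\rm ss}.$$
We fix such a family. The composition factors of its members are duals of simple $A^{\rm ss}$-bimodules, so they fall into at most $n^2$ isomorphism classes.

\begin{proposition}\label{prop:base}
For $F\in\CF$, both $\widetilde F\cap LC$ and $\widetilde F\cap RC$ have length at least $\mu-j$. The members of $\CF$ have at most $q^{dnw/10+O(jn)}$ distinct bases.
\end{proposition}
\begin{proof}
Put $a=|\widetilde F\cap RC|$, $a'=|\widetilde F\cap LC|$ and $b=|RC|-a$. Then $|C|=(a+b-j)/d$, so
$$\mu\leq\frac d{d-\theta}\big(a-\theta|C|\big)=a-\frac\theta{d-\theta}(b-j).$$
We also have $\mu\leq a'$ and $a,a'\leq\mu+w$. It follows that
$$a\geq\mu-j,\qquad b\leq\frac{dw}\theta+j,\qquad|LC|-a'=b+a-a'\leq b+w.$$
This proves the first assertion. As both $\widetilde F\cap LC$ and $\widetilde F\cap RC$ lie in $\widetilde{F^0}$, they are at distance at most $2w+j$. By the triangle inequality,
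$$\delta(C)\leq2b+3w+j\leq\frac{3dw}\theta+dj.$$
Now $C$ is left closed of length at most $n/\theta$. We count the choices for $C$ by Proposition \ref{prop:defect}, and then those for $\widetilde F\cap RC$ and $\widetilde F\cap LC$ by Lemma \ref{lem:grass}. These modules determine $F^0$. Since the residue field has order $q^2$, the resulting exponent of $q$ is at most
$$2\Big(\frac{24d}{\theta^2}+\frac{2d}\theta+1\Big)nw+O(jn)\leq\frac{dnw}{10}+O(jn).\qedhere$$
\end{proof}

\subsection{Simple steps}\label{subsec:simple}
\subsubsection{}\label{sss:rate}
We will join $F^0$ to $F$ by a chain of closed modules. A \emph{step} is a pair of closed modules $F_1\subsetneq F_2$ with $F^0\subset F_1$ and $F_2\subset F$ for some $F\in\CF$. A class of steps has \emph{rate at most $r$} if, for each $F_1$ and each $e\geq1$, at most $q^{e(r+O(j))}$ steps in the class start at $F_1$ and have $|F_2/F_1|=e$. We allow $r$ to depend on $|F_1|$. A step is \emph{simple} if $F_2/F_1$ is a simple bimodule. All rates will be compared with
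$$\sigma=d\mu+\theta n.$$
By \eqref{eq:amb2} and the choice of $\tau$, for $L$ and $R$ formed using \emph{any} type, and for $F_1\subset F\in\CF$, we have
\begin{equation}\label{eq:sigma}
|L\widetilde F_1\cap R\widetilde F_1|\leq\sigma+O(j).
\end{equation}

Let $S$ be a finite simple bimodule. An isotypic component of its socle as a $\lambda$-module is a sub-bimodule, and hence equals $S$. So the $\lambda_i^0$ generate a simple subalgebra $B_\lambda\subset\End_k(S)$. Define $B_\rho$ in the same way, and put $\kappa(S)=\max\{\dim_kB_\lambda,\dim_kB_\rho\}$.

\begin{lemma}\label{lem:simple}
Consider simple steps, and write $S=F_2/F_1$.
\begin{enumerate}
\item Those with $\kappa(S)\leq2$ have rate at most $\sigma$.
\item For $\kappa_0\geq1$, those with $\kappa(S)\geq\kappa_0$ have rate at most $(d+1)|F_1|/\kappa_0$.
\item Those with $\kappa(S)=1$ and $S$ not of type $\tau$ have rate at most $$(d+1)(|F_1|-\mu+n/\theta).$$
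\end{enumerate}
\end{lemma}
\begin{proof}
By \S\ref{sss:family} we may fix the isomorphism class of $S$. It then suffices to bound $\dim_k\Hom(S,\CS/F_1)/\dim_kS$. This ratio does not change under a finite unramified extension of $\CO$.

(1) Here $\widetilde S$ is a direct sum of types. A homomorphism from a type to $\widetilde\CS/\widetilde F_1$ is determined by an element of $(L\widetilde F_1\cap R\widetilde F_1)/\widetilde F_1$, where $L$ and $R$ are formed using that type. Now apply \eqref{eq:sigma}.

(2) By symmetry, assume that $B_\rho\cong M_b(k_1)$ has dimension $\kappa(S)$. Extend scalars so as to split $B_\lambda$ and $B_\rho$, keeping the same notation. Then $S$ becomes a direct sum of bimodules $P\otimes Q$, where $P$ is an absolutely simple $\lambda$-module and $Q$ is an absolutely simple $\rho$-module of dimension $b$. There is an exact sequence of $\rho$-modules
$$\Hom_\lambda(P,\CS)\longrightarrow\Hom_\lambda(P,\CS/F_1)\longrightarrow\Ext^1_\lambda(P,F_1).$$
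Evaluation on the empty word shows that the first term has length at most $\dim P$. As a $\lambda$-module, $P$ has a presentation with $\dim P$ generators and $(d+1)\dim P$ relations, describing the actions of $\pi$ and the $\lambda_i^0$. So the last term is a subquotient of $F_1^{(d+1)\dim P}$. Writing $[F_1:Q]$ for the multiplicity of $Q$ as a composition factor of the $\rho$-module $F_1$, we conclude that
\begin{equation}\label{eq:hom}
\dim\Hom(P\otimes Q,\CS/F_1)\leq\big(1+(d+1)[F_1:Q]\big)\dim P.
\end{equation}
The $[k_1:k]$ Galois conjugates of $Q$ occur in $F_1$ with equal multiplicities. Hence $[F_1:Q]\leq|F_1|/(b[k_1:k])$. Dividing \eqref{eq:hom} by $b\dim P$ proves (2).

(3) Here $\widetilde S=P\otimes Q$ is one-dimensional, and one of the operators $\lambda_i,\rho_i$ attached to $\tau$ is nonzero on it. Suppose it is $\rho_i$. The Fitting decomposition for $\rho_i$ gives $[\widetilde F_1:Q]\leq|\rho_i\widetilde F_1|$. But $\rho_i$ maps the submodule $\widetilde F\cap RC\subset\widetilde F_1$ into $C$. By Proposition \ref{prop:base},
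$$|\rho_i\widetilde F_1|\leq|F_1|-(\mu-j)+n/\theta,$$
and we apply \eqref{eq:hom}. For $\lambda_i$, use $\widetilde F\cap LC$ and the mirror image of \eqref{eq:hom}.
\end{proof}

\subsection{Economical steps}\label{subsec:econ}
\subsubsection{}
Let $F\in\CF$. A closed module $F_1$ with $F^0\subset F_1\subsetneq F$ is \emph{terminal} in $F$ if $\tau$ is rational and $F/F_1$ is killed by $\pi$ and by all $\lambda_i$ and $\rho_i$. We call a step \emph{economical} if it is of one of the following three kinds. In (b) and (c), $\tau$ is required to be rational, so that $\lambda_i$ and $\rho_i$ act on $\CS$.
\begin{enumerate}
\item[(a)] The bimodule $F_2/F_1$ is simple, and is not one-dimensional of type $\tau$.
\item[(b)] We have $|F_2/F_1|\geq2$, and $F_2$ is generated as a bimodule by $F_1$ and one element of $LF_1\cup RF_1$.
\item[(c)] We have $F_2/F_1=\CO g+E$, where $E$ is the $\CO$-span of $\pi g$, the $\lambda_ig$ and the $\rho_ig$. Moreover $E$ is killed by $\pi$ and by all $\lambda_i,\rho_i$, and some $\lambda_ig$ or $\rho_ig$ is nonzero.
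\end{enumerate}

\begin{lemma}\label{lem:exist}
If $F^0\subset F_1\subsetneq F$ and the closed module $F_1$ is not terminal in $F$, then there is an economical step $F_1\subset F_2$ with $F_2\subset F$.
\end{lemma}
\begin{proof}
Put $G=F/F_1$, and suppose there is no such step of kind (a) or (b). Then every simple sub-bimodule of $G$ is one-dimensional of type $\tau$, so $\tau$ is rational. Let $G_1\neq G$ be the common kernel of $\pi$ and the $\lambda_i,\rho_i$.

Let $\soc_\lambda G$ be the socle of $G$ as a $\lambda$-module. Each of its isotypic components contains a simple sub-bimodule. Hence $\soc_\lambda G$ is killed by the $\lambda_i$, and its elements lift to $LF_1$. As (b) is excluded, each nonzero element of $\soc_\lambda G$ generates a bimodule of length one. Thus $\soc_\lambda G=G_1$, and likewise $\soc_\rho G=G_1$.

Let $H/G_1$ be a simple sub-bimodule of $G/G_1$. It is semisimple as a $\lambda$-module. The operators $\pi$ and $\rho_i$ induce maps of $\lambda$-modules $H/G_1\to G$, so they send $H$ into $\soc_\lambda G=G_1$. Similarly $\lambda_iH\subset G_1$. Pick $g\in H\setminus G_1$. It generates a bimodule of length at least two, so some $\lambda_ig$ is nonzero, again because (b) is excluded. This gives a step of kind (c).
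\end{proof}

\begin{proposition}\label{prop:econ}
Assume $\mu\geq7n/16$. Economical steps with $|F_1|\leq3n/4$ have rate at most $\sigma-\eta dn$.
\end{proposition}
\begin{proof}
Note that $3(d+1)n/8\leq\sigma-\eta dn$. Steps of kind (a) have rate at most $3(d+1)n/8$, by Lemma \ref{lem:simple}(2) with $\kappa_0=2$ and Lemma \ref{lem:simple}(3). For kind (b), there are at most $2q^{d|F_1|+j}$ choices of the generator, while $|F_2/F_1|\geq2$. So the rate is at most $3dn/8$.

Consider a step of kind (c). Put $e=\dim_kE$, so that $|F_2/F_1|=e+1$. Let $l$ and $l'$ be the dimensions of the spans of the $\lambda_ig$ and of the $\rho_ig$. The argument is symmetric in $\lambda$ and $\rho$, so assume $l\geq l'$. Then $1\leq l\leq d$ and $e+1\leq2l+2\leq4l$. The integer $t=\lceil l/32\rceil$ satisfies
\begin{equation}\label{eq:t}
(e+1)/128\leq t\leq\min\{l,d/16\}.
\end{equation}
Lift $g$ to $f\in F_2$. Choose lifts $y_1,\dots,y_e\in F_2$ of a basis of $E$ in such a way that $y_h=\lambda_{i_h}f$ for $h\leq t$, for some indices $i_1,\dots,i_t$. Every $y_h$ lies in $LF_1\cap RF_1$. Write
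\begin{equation}\label{eq:expand}
\rho_if=u_i+\sum_{h'=1}^ea_{ih'}y_{h'},
\end{equation}
with $u_i\in F_1$ and the $a_{ih'}$ in a fixed set of representatives for $k$. We record the following data.
\begin{itemize}
\item The elements $y_{t+1},\dots,y_e$. By \eqref{eq:sigma}, these have at most $q^{(e-t)\sigma+O(j)}$ values.
\item The elements $u_1,\dots,u_d$, with $q^{d|F_1|}$ values.
\item The elements $\lambda_{i_h}y_{h'}\in F_1$ for $h,h'\leq t$, with at most $q^{t^2n}$ values.
\item The integer $t$, the indices $i_h$, the $a_{ih'}$, and the values of $y_1,\dots,y_t,f$ on the empty word. These have $q^{O(j)}$ values.
\end{itemize}
For $h\leq t$ and every $i$, the data determine
$$\rho_iy_h=\lambda_{i_h}\rho_if=\lambda_{i_h}u_i+\sum_{h'=1}^ea_{ih'}\lambda_{i_h}y_{h'}.$$
By \S\ref{sss:LR} they therefore determine $y_1,\dots,y_t$. By \eqref{eq:expand} they then determine $f$, and hence $F_2$.

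Our assumptions give $|F_1|-(t+1)\mu\leq-tn/8$ for all $t\geq1$. Using $\sigma\geq d\mu$ and \eqref{eq:t}, we obtain
\begin{align*}
(e-t)\sigma+d|F_1|+t^2n&\leq(e+1)\sigma-dtn/8+t^2n\\
&\leq(e+1)\sigma-dtn/16\leq(e+1)(\sigma-\eta dn).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
We count the members of $\CF$ by choosing first the base and then the steps of a chain. There are at most $2^n$ possibilities for the sequence of lengths in a chain. So $\log_q\#\CF$ is at most $dnw/10$, from Proposition \ref{prop:base}, plus the largest possible sum of the lengths of the steps weighted by their rates. Here and below we omit an error $O(jn)$ from each bound on an exponent. Recall that $c_d>d/4-1/2$.

\subsubsection{}
Suppose first that $\mu<n/3$. We use only simple steps. By Lemma \ref{lem:simple}(1) and (2), the latter with $\kappa_0=3$, they have rate at most $d\max\{\mu,|F_1|/3\}+\theta n$. The cost of the base is $dn/10$ per unit of length between $\mu$ and $|F^0|$. Thus
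$$\log_q\#\CF\leq d\int_\mu^n\max\Big\{\mu,\frac x3,\frac n{10}\Big\}\,dx+\theta n^2.$$
The integral is less than $n^2/5$ if $\mu\leq n/10$, and otherwise equals $n^2/6+\mu^2/2\leq2n^2/9$. So the exponent is at most $(d/4-1)n^2$.

\subsubsection{}
From now on $\mu\geq n/3$. By the same parts of Lemma \ref{lem:simple}, all simple steps now have rate at most $\sigma$. Also $dn/10\leq\sigma-\eta dn$. If $\mu<7n/16$ or $\mu>5n/8$, we again use only simple steps, and get
$$\log_q\#\CF\leq(n-\mu)\sigma\leq\tfrac{63}{256}dn^2+\theta n^2\leq(d/4-1)n^2.$$

\subsubsection{}
It remains to treat $7n/16\leq\mu\leq5n/8$. Starting from $F^0$, take economical steps inside $F$ until we reach a module $F_*$ which has length greater than $3n/4$ or is terminal in $F$. This is possible by Lemma \ref{lem:exist}. We may fix
$$z=|F_*|-\mu\geq w.$$
By Propositions \ref{prop:base} and \ref{prop:econ}, the choice of $F_*$ contributes at most $z(\sigma-\eta dn)$ to the exponent.

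If $|F_*|>3n/4$, then $z>n/8$. We complete the chain by simple steps, for a total exponent of at most
$$(n-\mu)\sigma-\eta dnz\leq\Big(\frac d4+\theta-\frac{\eta d}8\Big)n^2\leq(d/4-1)n^2.$$
The last inequality holds because $\eta d/8\geq128$.

Otherwise $F_*$ is terminal, and so $F_*\subset F\subset LF_*\cap RF_*$. By \eqref{eq:amb2}, the last module has length at most $d\mu+\theta z+O(j)$. Put $s=|F/F_*|=n-\mu-z$. By Lemma \ref{lem:grass}, the total exponent is at most
\begin{align*}
z(d\mu+\theta n-\eta dn)+s(d\mu+\theta z-n)
&\leq(n-\mu)(d\mu-n)-(\eta d-2\theta-1)nz\\
&\leq c_dn^2-d\Big(\mu-\frac{d+1}{2d}\,n\Big)^2-nz.
\end{align*}
This proves the first assertion of Proposition \ref{prop:main}.

For the second, note that every case except the last has exponent at most $(c_d-1/2)n^2$. In the last case, $F/F_*$ is a scalar quotient of length
$$s=\frac{d-1}{2d}\,n-\Big(\mu-\frac{d+1}{2d}\,n\Big)-z.$$
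If $s<(\frac{d-1}{2d}-\gamma)n$, then one of the two subtracted terms exceeds $\gamma n/2$. We may therefore take $\gamma'=\min\{1/2,\ d\gamma^2/4,\ \gamma/2\}$. This completes the proofs of Proposition \ref{prop:main} and Theorem \ref{thm:main}. \qed

\section{Finite rings}\label{sec:rings}

\subsection{Enumeration and typical structure}
\subsubsection{}\label{sss:classes}
We keep $d\geq2^{21}$ fixed. Each $d$-generated $\CO$-algebra of length $n$ is isomorphic to $\fA/I$ for at least one and at most $q^{dn}$ ideals $I$. Hence the bounds in Proposition \ref{prop:lower} and Theorem \ref{thm:main} also hold for isomorphism classes of algebras. For $\CO=\mathbb Z_p$, these algebras are exactly the $d$-generated rings of order $p^n$.

\begin{corollary}\label{cor:rings}
As $X\to\infty$, there are $X^{(c_d+o(1))\log_2X}$ isomorphism classes of $d$-generated rings of order at most $X$.
\end{corollary}
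\begin{proof}
For the lower bound, count rings of order $2^n$ with $n=\lfloor\log_2X\rfloor$. For the upper bound, a $d$-generated ring of order $N=\prod_pp^{n_p}$ is a product of $d$-generated rings of orders $p^{n_p}$. The constant in Theorem \ref{thm:main} does not depend on $p$, and $n_p\leq\log_2N$. So the number of such rings is at most
$$\prod_p(p^{n_p})^{c_dn_p+O(\sqrt{n_p})}\leq N^{c_d\log_2N+O(\sqrt{\log N})}.$$
Now sum over $N\leq X$.
\end{proof}

\begin{corollary}\label{cor:typical}
Let $\epsilon>0$. Among the isomorphism classes of $d$-generated $\CO$-algebras of length $n$, the proportion having a scalar ideal of length at least $\big(\frac{d-1}{2d}-\epsilon\big)n$ tends to $1$ as $n\to\infty$. The same holds among the $d$-generated $k$-algebras of dimension $n$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, there are at most $q^{(c_d-\epsilon'+o(1))n^2}$ exceptions. By Proposition \ref{prop:lower} and \S\ref{sss:classes}, there are at least $q^{(c_d-o(1))n^2}$ classes of $k$-algebras.
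\end{proof}

\end{document}
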